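\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PR}{\mathbf{Pr}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bmi}{\mathbf{b}_{-i}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\auc}{\mathcal{A}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\FT}{\mathcal{F}^{(2)}}
\newcommand{\maxV}{\mbox{\sc maxV}}
\newcommand{\proj}[1]{{#1}_{\downarrow i}}

\title{Optimal Competitive Auctions by Proportional Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit prior-free auctions for a digital good. Chen, Gravin and Lu
determined which monotone benchmarks a truthful auction can approximate within
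a given factor. They deduced the optimal competitive ratios against the
fixed-price benchmark $\FT$ and the Vickrey benchmark $\maxV$, which tend to
about $2.42$ and to $e-1$.

We give short proofs of both results. For the characterization, we divide the
benchmark among the bidders in proportion to weights defined by a one-line
recursion. The same argument serves for discrete and continuous bids. For the
two benchmarks, we verify the condition of the characterization by a single
application of Harris's inequality to the ratios of consecutive bids.
\end{abstract}

\section{Introduction}

How much revenue can a seller secure when she knows nothing about her buyers?
If their values come from a known distribution, Myerson's theory~\cite{Myerson}
identifies the best truthful auction. Without a distribution, one fixes a
revenue target $f(\bb)$ for every bid vector $\bb$, called a {\em benchmark},
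and asks for a truthful auction that always earns at least $f(\bb)/\lambda$ in
expectation. Such an auction is {\em $\lambda$-competitive}. The basic case is
that of a {\em digital good}: each of $n$ bidders wants one copy, and copies
cost nothing.

Chen, Gravin and Lu~\cite{CGL14} solved this case for all monotone benchmarks.
Their answer involves the {\em equal-revenue distribution}, under which the
bids are independent and $\PR[b_i\ge p]=1/p$ for $p\ge1$. For a set $S$ of bid
vectors, let $\proj{S}$ consist of the vectors obtained from those in $S$ by
deleting the $i$-th coordinate.

\begin{theorem}[Characterization~\cite{CGL14}]\label{th:char}
A non-negative monotone benchmark $f$ admits a $\lambda$-competitive truthful
auction if and only if, under the equal-revenue distribution, every upward
closed set $S$ satisfies
\begin{equation}\label{eq:cond}
\E[f\,\ind_S]\le\lambda\sum_{i=1}^n\PR[\bmi\in\proj{S}].
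\end{equation}
\end{theorem}

The difficulty lies in sufficiency. One has to split $f$ into $n$ payments so
that the $i$-th payment has a small average over $b_i$ and is also increasing
in $b_i$. The proof in~\cite{CGL14} raises the payments step by step on a
finite grid. It uncrosses tight sets, maintains a chain of them subject to four
invariants, and handles three kinds of stopping events. Further limits lead to
unbounded and to continuous bids.

We instead write the payments down. Bidder $i$ receives a weight $a_i(\bmi)>0$
and is made responsible for the amount
\[
f(\bb)\cdot\frac{a_i(\bmi)}{a_1(\bb_{-1})+\dots+a_n(\bb_{-n})}.
\]
If all the weights are decreasing functions, then raising $b_i$ leaves the
weight of bidder $i$ alone and lowers the others. His payment is therefore
increasing for free. The natural recursion for balancing the weights keeps
them decreasing, and all that remains is to show that they do not tend to zero.
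This follows from \eqref{eq:cond}, applied to the set where they all do.

The main application concerns the best revenue $\FT$ from a single price with
at least two buyers, and the best revenue $\maxV$ of a Vickrey auction with any
number of items.

\begin{theorem}[\cite{CGL14}]\label{th:ratios}
For every $n\ge2$, the optimal competitive ratios against $\FT$ and $\maxV$ are
achieved, and they equal, respectively,
\[
\lambda_n=1-\sum_{i=2}^n\Big(\frac{-1}{n}\Big)^{i-1}\frac{i}{i-1}\binom{n-1}{i-1}
\qquad\text{and}\qquad
\gamma_n=\Big(\frac{n}{n-1}\Big)^{n-1}-1 .
\]
\end{theorem}

The original proof is an induction on $n$ that uses two auxiliary benchmarks, a
reduction to symmetric sets and a correlation inequality. We keep only the
correlation inequality. When the ratios of consecutive bids are taken as
coordinates, it gives \eqref{eq:cond} directly.

\subsection{Related Work}

Competitive auctions for digital goods originate with Goldberg, Hartline and
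Wright~\cite{GHW01}; see also~\cite{GHKSW06}. Ratios of $4$, $3.39$, $3.25$ and
$3.12$ against $\FT$ were obtained in~\cite{FGHK02,GH03,HM05,II10}. Goldberg et
al.~\cite{GHKS04} proved the lower bound $\lambda_n$ by computing $\E[\FT]$,
and conjectured that it is tight. The closest work to ours is~\cite{CGL14},
which contains the only earlier proofs of the two theorems that we know of;
further applications appear in~\cite{CGL15}. From~\cite{CGL14} we take the
necessity argument, the description of an auction by monotone payments, and the
idea of splitting an expectation according to the highest bidder before using a
correlation inequality. We prove what we use from these papers, including the
values of $\E[\FT]$ and $\E[\maxV]$.

Our recursion is a damped form of matrix scaling~\cite{SK67}.
Fortet~\cite{Fortet} solved scaling equations by iterating downward and then
excluding zeros of the limit; see the account of L\'eonard~\cite{Leonard}.
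Linial et al.~\cite{LSW00} used scaling to test for perfect matchings, and
Hayashi et al.~\cite{HHS} to find sets that violate Hall's condition. Agrawal
et al.~\cite{AZM18} obtained near-optimal fractional matchings by proportional
allocation, and Hathcock and Ravi~\cite{HR25} determined when it can be exact.
Our addition is the observation that, on a product of ordered sets,
proportional allocation also delivers the monotonicity that truthfulness
demands.

\section{Preliminaries}

Bids lie in a set $\Lambda$. As in~\cite{CGL14}, this is either $[1,\infty)$ or
a finite or infinite grid $\{1,1+\delta,(1+\delta)^2,\dots\}$. We prove
Theorem~\ref{th:char} for all these domains. We prove Theorem~\ref{th:ratios}
for $[1,\infty)$, and also for arbitrary non-negative bids.

We use the usual bid-independent form of truthful
auctions~\cite{GHW01,GHKSW06}. An {\em auction} $\auc$ offers each bidder $i$ a
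random price in $[0,\infty]$, whose distribution is a (Lebesgue) measurable
function of the other bids $\bmi$. The bidder buys if the price is at most
$b_i$. We write $\Rev_\auc(\bb)$ for the expected revenue. With the bids sorted
as $b_{(1)}\ge\dots\ge b_{(n)}$, our two benchmarks are
\[
\FT(\bb)=\max_{2\le k\le n}k\,b_{(k)},\qquad
\maxV(\bb)=\max_{2\le k\le n}(k-1)\,b_{(k)}.
\]

The symbols $\PR$ and $\E$ refer to independent bids in $\Lambda$ with
$\PR[b_i\ge p]=1/p$ for all $p\in\Lambda$. On $[1,\infty)$ their joint density
is $\prod_i b_i^{-2}$. We write $\E_i$ for the expectation over $b_i$ alone,
which is a function of $\bmi$.

The words {\em increasing} and {\em decreasing} are meant weakly and in every
coordinate, and a monotone benchmark is an increasing one. Upward closed sets,
and hence increasing and decreasing functions, are measurable: the boundary of
an upward closed subset of $\mathbb{R}^n$ meets each line parallel to
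$(1,\dots,1)$ at most once, so it is null. Moreover,
\begin{equation}\label{eq:null}
\text{an upward closed set of probability zero is empty,}
\end{equation}
because one that contains $\bb$ has probability at least $\prod_i 1/b_i$.

Apart from textbook analysis, we need one outside result, and only for
Theorem~\ref{th:ratios}.

\begin{theorem}[Harris's inequality~\cite{Harris,EPW67}]\label{th:harris}
Let $\mathbf{r}$ be a vector of independent real random variables. If $g$ is
bounded and increasing and $h$ is bounded and decreasing, then
$\E[g(\mathbf{r})h(\mathbf{r})]\le\E[g(\mathbf{r})]\,\E[h(\mathbf{r})]$.
\end{theorem}

\section{Characterization of Monotone Benchmarks}\label{sec:char}

\begin{definition}[\cite{CGL14}]
For $\lambda>0$, we call $f$ {\em $\lambda$-attainable} if some auction has
$\Rev_\auc(\bb)\ge f(\bb)/\lambda$ for every bid vector $\bb$.
\end{definition}

We first recall how payments are turned into prices.

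\begin{claim}\label{cl:price}
Let $x:\Lambda\to[0,\infty)$ be increasing, with $\E[x]\le1$. There is a random
price under which every bid $v\in\Lambda$ pays at least $x(v)$ in expectation.
\end{claim}

\begin{proof}
For $y>0$ let $p(y)=\inf\{v\in\Lambda: x(v)>y\}$, where $\inf\emptyset=\infty$.
Since $x$ is increasing, $\PR[x>y]\ge1/p(y)$, and so
$\int_0^\infty\diff y/p(y)\le\E[x]\le1$. Draw $y$ with density $1/p(y)$ and
offer $p(y)$; with the remaining probability offer $\infty$. A bid $v$ accepts
whenever $y<x(v)$. It therefore pays at least
$\int_0^{x(v)}p(y)\diff y/p(y)=x(v)$.
\end{proof}

The infimum may be taken over a countable dense subset of $\Lambda$. So if $x$
depends measurably on the other bids, the distribution of the price does too.

\begin{proof}[Proof of Theorem~\ref{th:char}]
{\em Necessity.} Let $x_i(\bb)$ be the expected payment of bidder $i$ in a
$\lambda$-competitive auction. Every finite price $p$ has
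$p\cdot\PR[b_i\ge p]\le1$, so $\E_i[x_i]\le1$. Now \eqref{eq:cond} follows by
taking expectations in
\[
f(\bb)\,\ind_S(\bb)\le\lambda\sum_i x_i(\bb)\,\ind_{\proj{S}}(\bmi).
\]

{\em Sufficiency.} Assume \eqref{eq:cond} and fix $\kappa>\lambda$. Think of
$\kappa$ as the capacity of bidder $i$ at $\bmi$. We look for weights such
that, when $f$ is shared in proportion to them, each weight equals the capacity
left unused.

\begin{claim}\label{cl:weights}
There are positive decreasing functions $a_i(\bmi)$ such that, with
$A(\bb)=\sum_j a_j(\bb_{-j})$,
\begin{equation}\label{eq:fixed}
a_i+\E_i\Big[f\cdot\frac{a_i}{A}\Big]=\kappa
\qquad\text{for all $i$ and $\bmi$.}
\end{equation}
\end{claim}

\begin{proof}
Taking $S=\Lambda^n$ in \eqref{eq:cond} gives $\E[f]<\infty$. Hence the
increasing function $\E_i[f]$ is finite everywhere, by \eqref{eq:null}. For
$t=0,1,2,\dots$ define functions $a_i^t(\bmi)$ by
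\begin{equation}\label{eq:rec}
a_i^0=\kappa,\qquad
a_i^{t+1}=\frac{\kappa}{1+\E_i[f/A^t]},\qquad\text{where } A^t=\sum_j a_j^t .
\end{equation}
Three properties follow by induction on $t$.
\begin{itemize}
\item Each $a_i^t$ is positive, because $\E_i[f/A^t]\le\E_i[f]/a_i^t<\infty$.
\item Each $a_i^t$ is a decreasing function, because $f/A^t$ is increasing
when $A^t$ is decreasing.
\item We have $a_i^{t+1}\le a_i^t$, because $a_i^1\le\kappa$ and lowering $A^t$
lowers $a_i^{t+1}$.
\end{itemize}
So the limits $a_i=\lim_t a_i^t$ and $A=\sum_i a_i$ exist and are decreasing
functions. Their zero sets $Z_i=\{\bmi: a_i=0\}$ and $Z=\{\bb: A=0\}$ are
upward closed, and $\proj{Z}\subseteq Z_i$.

We show that each $Z_i$ is empty. From \eqref{eq:rec} and $a_i^{t+1}\le a_i^t$
we get $\kappa\le a_i^t+\E_i[f a_i^t/A^t]$. Integrating over $Z_i$ and summing
over $i$ gives
\[
\kappa\sum_i\PR[Z_i]\le\E\Big[B^t+f\cdot\frac{B^t}{A^t}\Big],
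\qquad\text{where } B^t=\sum_i a_i^t\,\ind_{Z_i}.
\]
Here $B^t\to0$ everywhere. The ratio $B^t/A^t$ equals $1$ on $Z$, and it tends
to $0$ outside $Z$, where $A^t\ge A>0$. The integrand is at most $n\kappa+f$.
Dominated convergence and \eqref{eq:cond} now yield
\[
\kappa\sum_i\PR[Z_i]\le\E[f\,\ind_Z]\le\lambda\sum_i\PR[Z_i].
\]
Since $\kappa>\lambda$, each $Z_i$ has probability zero, and is empty by
\eqref{eq:null}. Finally, monotone convergence in \eqref{eq:rec} gives
\eqref{eq:fixed}.
\end{proof}

Set $x_i=a_i f/(\kappa A)$. This is increasing in $b_i$, because $f/A$ is
increasing and $a_i$ does not depend on $b_i$. By \eqref{eq:fixed},
$\E_i[x_i]\le1$. Applying Claim~\ref{cl:price} for each $i$ and $\bmi$ gives an
auction whose revenue is at least $\sum_i x_i=f/\kappa$ on every bid vector.

Thus $f$ is $\kappa$-attainable for every $\kappa>\lambda$. By compactness
(Claim~\ref{cl:limit} below), it is $\lambda$-attainable.
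\end{proof}

\subsection{Limits of Auctions}

The compactness statement is routine and does not involve the benchmark. It
holds for each of our domains, including $[0,\infty)$.

\begin{claim}\label{cl:limit}
For any auctions $\auc_1,\auc_2,\dots$ there is an auction $\auc$ with
$\Rev_\auc(\bb)\ge\liminf_k\Rev_{\auc_k}(\bb)$ for every $\bb$.
\end{claim}

\begin{proof}
The space $\mathcal{P}$ of probability distributions on $[0,\infty]$ is compact
under weak convergence. An auction is a point in a product of copies of
$\mathcal{P}$, one for each pair $(i,\bmi)$. By Tychonoff's theorem the
sequence has a cluster point $\auc$. The payment of a bid $v$, which is $p$ for
$p\le v$ and $0$ otherwise, is a bounded upper semicontinuous function of the
price $p$. Hence the revenue at $\bb$ is upper semicontinuous on the product,
and the inequality follows.

When $\Lambda$ is an interval, we must also arrange that $\auc$ is measurable.
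The map $\nu\mapsto\big(2^{-m}\int(1+p)^{-m}\diff\nu(p)\big)_{m\ge1}$ is
affine, continuous and injective, so it identifies $\mathcal{P}$ with a compact
convex subset of $\ell^2$. Fix a probability measure with positive density on
$\Lambda^{n-1}$. The auctions then form a bounded sequence in the Hilbert space
$L^2(\Lambda^{n-1};\ell^2)^n$. By weak compactness and Mazur's lemma, we may
replace each $\auc_k$ by a finite mixture of $\auc_k,\auc_{k+1},\dots$ so that
the sequence converges in norm, and, after passing to a subsequence, almost
everywhere. This does not lower the $\liminf$ at any $\bb$. A cluster point of
the new sequence agrees with its limit almost everywhere, and so is measurable.
\end{proof}

\section{An Example with Two Bidders}

For comparison, we try the construction on the example of~\cite{CGL14}. Here
$n=2$, $\Lambda=\{1,2\}$ and $\lambda=1$, with $f(2,2)=7/2$ and $f=3/2$
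elsewhere. By symmetry both bidders have the same weight function $a(\cdot)$.
Let $\theta=a(2)/(a(1)+a(2))$ be the share of the lower bidder when the bids
differ. Equation \eqref{eq:fixed} reads
\[
a(1)+\tfrac38+\tfrac34(1-\theta)=\kappa,\qquad
a(2)+\tfrac34\theta+\tfrac78=\kappa .
\]
Hence $a(1)+a(2)=2\kappa-2$ and $\theta=(8\kappa-7)/(16\kappa-10)$. As
$\kappa\to1$ the weights vanish while $\theta\to1/6$, which is why we take a
limit of auctions and not of weights. The limiting auction offers each bidder
his opponent's bid with probability $3/4$, and the other price in $\Lambda$
with probability $1/4$. It earns exactly $f$.

\section{Attainability of $\FT$}\label{sec:F2}

From now on $n\ge2$, and random bids lie in $[1,\infty)$. Call a benchmark
$f:[0,\infty)^n\to[0,\infty)$ {\em standard} if it is monotone and symmetric,
satisfies $f(t\bb)=tf(\bb)$ for $t>0$, and keeps its value when a highest bid
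is raised. These are the properties singled out in~\cite{CGL14}, and both $\FT$
and $\maxV$ have them.

\begin{theorem}\label{th:standard}
A standard benchmark $f$ is $\lambda$-attainable if and only if
$\lambda\ge\E[f]/n$. This holds for bids in $[1,\infty)$ and for bids in
$[0,\infty)$.
\end{theorem}

\begin{proof}
Necessity is \eqref{eq:cond} for $S=[1,\infty)^n$. For sufficiency we verify
\eqref{eq:cond} for every upward closed $S$. For $\bc\in[1,\infty)^{n-1}$ let
\[
\varphi(\bc)=\frac{f(\max\bc,\,\bc)}{\max\bc}.
\]
Given $\bmi$, bidder $i$ is the highest with probability $1/\max\bmi$, and in
that case $f(\bb)=f(\max\bmi,\bmi)$. Ties have probability zero. Splitting
according to the highest bidder and using
$\ind_S(\bb)\le\ind_{\proj{S}}(\bmi)$, we obtain
\begin{equation}\label{eq:split}
\E[f]=n\,\E[\varphi]\qquad\text{and}\qquad
\E[f\,\ind_S]\le\sum_i\E[\varphi\,\ind_{\proj{S}}].
\end{equation}

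\begin{claim}\label{cl:corr}
Every upward closed $X\subseteq[1,\infty)^{n-1}$ satisfies
$\E[\varphi\,\ind_X]\le\E[\varphi]\,\PR[X]$.
\end{claim}

\begin{proof}
Describe $\bc$ by the permutation $\pi$ that sorts it as
$c_{(1)}>\dots>c_{(n-1)}$ and by the ratios $r_j=c_{(j)}/c_{(j+1)}$ for
$1\le j\le n-1$, where $c_{(n)}=1$. Thus $c_{(j)}=r_j\cdots r_{n-1}$. For each
$\pi$, this substitution turns $\prod_j c_j^{-2}\diff c_j$ into
$\prod_j r_j^{-j-1}\diff r_j$ on $(1,\infty)^{n-1}$. So
$\pi,r_1,\dots,r_{n-1}$ are independent. (This is R\'enyi's representation of
order statistics~\cite{Renyi}.)

For fixed $\pi$, the indicator $\ind_X(\bc)$ is increasing in the ratios. On
the other hand,
\[
\varphi(\bc)=f\Big(1,\,1,\,\frac1{r_1},\,\frac1{r_1r_2},\,\dots,\,
\frac1{r_1\cdots r_{n-2}}\Big)
\]
is bounded, is decreasing in the ratios, and does not depend on $\pi$.
Theorem~\ref{th:harris} gives
$\E[\varphi\,\ind_X\mid\pi]\le\E[\varphi]\,\PR[X\mid\pi]$, and we average over
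$\pi$.
\end{proof}

Together, \eqref{eq:split} and Claim~\ref{cl:corr} give \eqref{eq:cond}
whenever $\lambda\ge\E[f]/n$. Theorem~\ref{th:char} then provides a
$\lambda$-competitive auction $\auc$ for bids in $[1,\infty)$.

For bids in $[0,\infty)$, let $\auc_k$ run $\auc$ on the bids $1+kb_j$ and
replace each price $p$ by $\max\{0,(p-1)/k\}$. Everyone who buys in $\auc$
still buys, so $\auc_k$ earns at least
$(f(k\bb)/\lambda-n)/k=f(\bb)/\lambda-n/k$. Claim~\ref{cl:limit} completes the
proof.
\end{proof}

For Theorem~\ref{th:ratios} it remains to evaluate two expectations. The first,
$\E[\FT]=n\lambda_n$, is due to~\cite{GHKS04}, and the second to~\cite{CGL14}.
We obtain both from one volume computation, of a kind that goes back to
Daniels~\cite{Daniels}.

Write $f=\max_{k\ge2}(k-s)\,b_{(k)}$, where $s=0$ for $\FT$ and $s=1$ for
$\maxV$. For $z>0$ the numbers $z/b_j$ are independent and uniform on $(0,z)$.
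Hence $\PR[f<z]=W_n(z)/z^n$, where $W_n(z)$ is the volume of the set of points
in $(0,z)^n$ whose $k$-th smallest coordinate exceeds $k-s$ for all $k\ge2$.
For $n\ge2$ this volume is zero when $z\le n-s$. Integrating over the largest
coordinate gives
\begin{equation}\label{eq:W}
W_1(z)=z,\qquad W_n(z)=n\int_{n-s}^{z}W_{n-1}(y)\diff y
\quad(n\ge2,\ z\ge n-s).
\end{equation}
The Abel polynomials $P_0=1$ and $P_m(z)=z^{m-1}(z-m)$ satisfy $P_m'=mP_{m-1}$
and $P_m(m)=0$ for $m\ge1$. So for $z\ge n-s$ the solution of \eqref{eq:W} is
\begin{equation}\label{eq:Wsol}
W_n(z)=
\begin{cases}
P_n(z)+nP_{n-1}(z-1) & \text{if } s=0,\\
P_n(z+1) & \text{if } s=1.
\end{cases}
\end{equation}

Take $s=0$ and put $u=1/z$. For $z\ge n$, \eqref{eq:Wsol} says that
$\PR[\FT\ge z]=nu\,(1-q(u))$, where
\[
q(u)=(1-nu)(1-u)^{n-2}=\frac{\mathrm{d}}{\mathrm{d}u}\,u(1-u)^{n-1}
=\sum_{i=1}^n i\binom{n-1}{i-1}(-u)^{i-1}.
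\]
Integrating term by term,
\[
\frac{\E[\FT]}{n}=1+\frac1n\int_n^\infty\PR[\FT\ge z]\diff z
=1+\int_0^{1/n}\frac{1-q(u)}{u}\diff u=\lambda_n .
\]
By Theorem~\ref{th:standard}, this proves Theorem~\ref{th:ratios} for $\FT$.

\section{The Vickrey Benchmark}

Now take $s=1$. For $z\ge n-1$, \eqref{eq:Wsol} gives
\[
\PR[\maxV<z]=\frac{(z+1)^{n-1}(z+1-n)}{z^n}=g'(z),
\qquad\text{where } g(z)=z\Big(1+\frac1z\Big)^n .
\]
Since $g(z)-z\to n$ as $z\to\infty$,
\[
\E[\maxV]=n-1+\int_{n-1}^\infty\big(1-g'(z)\big)\diff z=g(n-1)-n=n\gamma_n .
\]
By Theorem~\ref{th:standard}, this completes the proof of
Theorem~\ref{th:ratios}.

\section{Concluding Remarks}

For every ratio above the optimum, the recursion \eqref{eq:rec} and
Claim~\ref{cl:price} describe an auction directly in terms of the benchmark.
The description is short, but each weight is a function of $n-1$ bids, and we
make no claim about running time. At the optimum itself our auction comes from
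compactness. It would be interesting to find the limiting shares $a_i/A$ for
$\FT$ in closed form, as this would give the simple optimal auction asked for
in~\cite{CGL14}.

\begin{thebibliography}{99}

\bibitem{AZM18}
S.~Agrawal, M.~Zadimoghaddam, and V.~Mirrokni.
Proportional allocation: simple, distributed, and diverse matching with high
entropy. In {\em ICML}, pages 99--108, 2018.

\bibitem{CGL14}
N.~Chen, N.~Gravin, and P.~Lu.
Optimal competitive auctions. In {\em STOC}, pages 253--262, 2014.
arXiv:1401.0880.

\bibitem{CGL15}
N.~Chen, N.~Gravin, and P.~Lu.
Competitive analysis via benchmark decomposition. In {\em EC}, 2015.
arXiv:1411.2079.

\bibitem{Daniels}
H.~E. Daniels.
The statistical theory of the strength of bundles of threads.~I.
{\em Proc. Roy. Soc. London A}, 183:405--435, 1945.

\bibitem{EPW67}
J.~D. Esary, F.~Proschan, and D.~W. Walkup.
Association of random variables, with applications.
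{\em Ann. Math. Statist.}, 38:1466--1474, 1967.

\bibitem{FGHK02}
A.~Fiat, A.~V. Goldberg, J.~D. Hartline, and A.~R. Karlin.
Competitive generalized auctions. In {\em STOC}, 2002.

\bibitem{Fortet}
R.~Fortet.
R\'esolution d'un syst\`eme d'\'equations de M.~Schr\"odinger.
{\em J. Math. Pures Appl.}, 19:83--105, 1940.

\bibitem{GH03}
A.~V. Goldberg and J.~D. Hartline.
Competitiveness via consensus. In {\em SODA}, 2003.

\bibitem{GHKS04}
A.~V. Goldberg, J.~D. Hartline, A.~R. Karlin, and M.~Saks.
A lower bound on the competitive ratio of truthful auctions.
In {\em STACS}, 2004.

\bibitem{GHKSW06}
A.~V. Goldberg, J.~D. Hartline, A.~R. Karlin, M.~Saks, and A.~Wright.
Competitive auctions. {\em Games Econom. Behav.}, 55:242--269, 2006.

\bibitem{GHW01}
A.~V. Goldberg, J.~D. Hartline, and A.~Wright.
Competitive auctions and digital goods. In {\em SODA}, 2001.

\bibitem{Harris}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
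{\em Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{HM05}
J.~D. Hartline and R.~McGrew.
From optimal limited to unlimited supply auctions. In {\em EC}, 2005.

\bibitem{HR25}
D.~Hathcock and R.~Ravi.
Perfect fractional matchings in bipartite graphs via proportional allocations.
arXiv:2510.01107, 2025.

\bibitem{HHS}
K.~Hayashi, H.~Hirai, and K.~Sakabe.
Finding Hall blockers by matrix scaling. arXiv:2204.07425, 2022.

\bibitem{II10}
T.~Ichiba and K.~Iwama.
Averaging techniques for competitive auctions. In {\em ANALCO}, 2010.

\bibitem{Leonard}
C.~L\'eonard.
Revisiting Fortet's proof of existence of a solution to the Schr\"odinger
system. arXiv:1904.13211, 2019.

\bibitem{LSW00}
N.~Linial, A.~Samorodnitsky, and A.~Wigderson.
A deterministic strongly polynomial algorithm for matrix scaling and
approximate permanents. {\em Combinatorica}, 20:545--568, 2000.

\bibitem{Myerson}
R.~B. Myerson.
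Optimal auction design. {\em Math. Oper. Res.}, 6:58--73, 1981.

\bibitem{Renyi}
A.~R\'enyi.
On the theory of order statistics.
{\em Acta Math. Acad. Sci. Hungar.}, 4:191--231, 1953.

\bibitem{SK67}
R.~Sinkhorn and P.~Knopp.
Concerning nonnegative matrices and doubly stochastic matrices.
{\em Pacific J. Math.}, 21:343--348, 1967.

\end{thebibliography}

\end{document}
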